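\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Conf}{\operatorname{Conf}}

\title{Symplectic log Calabi-Yau surfaces---isotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify symplectic log Calabi-Yau divisors up to symplectic isotopy. In a rational surface, the homology classes of the components determine the isotopy class. In a $k$-fold blow-up of a sphere bundle over the torus there are exactly $3\cdot 2^k$ isotopy classes, except in $T^2\times S^2$, where there are six.
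\end{abstract}

\tableofcontents

\section{Introduction}

Rational surfaces with an anticanonical cycle obey a Torelli theorem, due to Looijenga \cite{Lo} and Gross-Hacking-Keel \cite{GHK}. Li and Mak \cite{LM} found a symplectic counterpart: homological data determine a symplectic anticanonical divisor up to deformation and symplectomorphism. Li, Min and Ning \cite{LMN} showed that an isometry of lattices suffices as input. In both results the divisor may have to be moved by a symplectomorphism over which one has only homological control, and the symplectic mapping class group is often infinite. We determine here when this symplectomorphism can be dispensed with.

Let $(X,\omega)$ be a closed connected symplectic $4$-manifold. As in \cite{LM}, a {\bf symplectic divisor} is a connected union $D=C_1\cup\dots\cup C_m$ of closed embedded symplectic surfaces, meeting positively and transversally, without triple points.

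\begin{defn}
The divisor $D$, and the triple $(X,D,\omega)$, are {\bf log Calabi-Yau} if $[D]$ is Poincar\'e dual to $c_1(X,\omega)$.
\end{defn}

In this case $X$ is rational or elliptic ruled, and $D$ is a torus or a cycle of spheres \cite[Lemma 3.1]{LM}.

\begin{defn}
Divisors $\bigcup_{i=1}^m C_i$ and $\bigcup_{i=1}^m C_i'$ in $(X,\omega)$ are {\bf homologous} if $[C_i]=[C_i']$ for all $i$. They are {\bf isotopic} if a smooth family of $\omega$-symplectic divisors takes each $C_i$ to $C_i'$. We write $N(X,D,\omega)$ for the number of isotopy classes of divisors homologous to $D$.
\end{defn}

By \cite[Theorem 1.4]{LM}, homologous log Calabi-Yau divisors become isotopic after a symplectomorphism is applied to one of them. The last paragraph of \cite{LM} deduces that $N$ is at most the order of the symplectic Torelli group. Our main result computes $N$ in every case.

\begin{thm}\label{main}
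Let $(X,D,\omega)$ be a symplectic log Calabi-Yau surface.

(i) If $X$ is rational, then $N(X,D,\omega)=1$. That is, every divisor homologous to $D$ is isotopic to $D$.

(ii) If $X$ is a $k$-fold blow-up of an $S^2$-bundle over $T^2$, with $k\ge0$, then
\[
N(X,D,\omega)=\begin{cases}6&\text{if }X=T^2\times S^2,\\ 3\cdot2^k&\text{otherwise.}\end{cases}
\]
\end{thm}

In case (ii) we give a complete invariant of the isotopy class (Proposition \ref{elliptic}). In case (i) the ambient map can be removed from both the strict and the non-strict form of the Li-Mak theorem.

\begin{cor}\label{cor}
Let $X$ be rational.

(i) Homologous $\omega$-orthogonal log Calabi-Yau divisors are Hamiltonian isotopic. Hence, if $D$ is such a divisor, every symplectomorphism fixing the classes $[C_i]$ is Hamiltonian isotopic to one which preserves each $C_i$.

(ii) Suppose that $\omega^1$ and $\omega^2$ are joined by a path of symplectic forms, and that $D^i\subset(X,\omega^i)$ are homologous log Calabi-Yau divisors. Then $(D^1,\omega^1)$ and $(D^2,\omega^2)$ are joined by a family of symplectic divisors $(D_t,\omega_t)$ in $X$.
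\end{cor}

The closest earlier result towards Theorem \ref{main}(i) is due to Li, Li and Wu \cite{LLW}. They sort the symplectic classes with $c_1\cdot[\omega]>0$ into types $\mathbb A$, $\mathbb D$ and $\mathbb E$. In type $\mathbb A$ they show that the Torelli group is trivial, which gives $N=1$. In type $\mathbb D$ they find a sphere braid group, and in type $\mathbb E$ they leave the group undetermined. Our proof covers all types and does not compute the group. It borrows from \cite{LLW} the idea of combining inflation with the blow-down of spheres of least area. Isotopy was also known for cycles of spheres when $b_2\le2$ \cite{LM}, and for tori of positive square \cite{Si,Sh,ST}.

The closest work to Theorem \ref{main}(ii) is that of McDuff \cite{Mc01} and Shevchishin-Smirnov \cite{SS} on mapping class groups of elliptic ruled surfaces. Three anticanonical tori with different images in $H_1(X)$ appear in \cite{SS}. Our Lemma \ref{removal} adapts to blow-ups the deformation with a $\C^*$-action that is used there.

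We record one discrepancy with the literature. Etg\"u and Park \cite{EP} state that the fiber class of $\CP^2\#9\overline{\CP^2}$ contains infinitely many non-isotopic symplectic tori. Read for a single symplectic form, this contradicts Theorem \ref{main}(i). We have not examined their construction, but by \cite{LM} all such pairs $(X,D)$ are already diffeomorphic.

Section \ref{s2} expresses isotopy as the existence of a square of almost complex structures tamed in the class $[\omega]$, and gives a criterion for tameness. Section \ref{s3} constructs such squares by reduction to minimal and monotone models, and then counts the isotopy classes in the elliptic ruled case.

\section{Symplectic isotopy of divisors and tamed families}\label{s2}

From now on $(X,\omega)$ is rational or elliptic ruled, $a=[\omega]$, and $a\cdot c_1>0$. We identify $H^2$ with $H_2$. Given an almost complex structure $J$, a \emph{curve} is the image of a simple $J$-holomorphic map from a closed connected surface. A \emph{sphere} is a curve of geometric genus zero. We call $J$ \emph{tamed} if some symplectic form tames it, and \emph{$a$-tame} if this form can be taken in the class $a$.

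Besides positivity of intersections, adjunction and the light cone lemma, we use the following facts.

\begin{itemize}
\item[(F1)] The set $\E$ of exceptional classes depends only on $c_1$, and each of them has nonzero genus zero Gromov-Witten invariant \cite{LL}.
\item[(F2)] If $X\neq\CP^2\#\overline{\CP^2}$, every exceptional class of least area is represented by an embedded sphere for every $\omega$-tame $J$ \cite[Lemma 1.2]{Pi}.
\item[(F3)] On $\CP^2\#\overline{\CP^2}$ and on $S^2$-bundles over $T^2$, the spheres in the fiber class form a smooth fibration for every $\omega$-tame $J$, and it depends smoothly on $J$ \cite{AM,Mc01}.
\item[(F4)] Cohomologous symplectic forms on a rational surface are diffeomorphic. They are isotopic if they are joined by a path of symplectic forms \cite{Mc98,LL}.
\item[(F5)] If $X$ is elliptic ruled, every rational class close to $a$ has a positive multiple with nonzero Gromov-Taubes invariant \cite{Mc98,LL}.
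\end{itemize}

\subsection{Cycles and fillings}

Blowing down a component of a bigon produces a nodal sphere, so we enlarge our class of divisors. A {\bf cycle} is a log Calabi-Yau divisor, or an immersed symplectic sphere in the class $c_1$ with a single positive node.

A singular cycle will always be {\bf oriented}. This means that its dual graph, a circle, is oriented, and that the components are numbered in the resulting cyclic order. For $m\ge3$ the numbering determines the orientation. For $m=2$ an orientation orders the two nodes, and for $m=1$ it orders the two branches at the node. The {\bf type} of a cycle records whether it is singular, together with the list $([C_1],\dots,[C_m])$. Isotopies respect numbering and orientation unless we say otherwise.

\begin{lemma}\label{adapted}
Every cycle is holomorphic for some $\omega$-tame structure. Along an isotopy of cycles, such structures can be chosen smoothly, with prescribed values at the ends.
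\end{lemma}

\begin{proof}
This is standard away from the nodes. At a node, write the tangent space as the sum $V_1\oplus V_2$ of the two branches, and write $\omega=\omega_1+\omega_2+\beta$ with $\beta\in V_1^*\otimes V_2^*$. We seek $J=j_1\oplus j_2$, where $j_i$ ranges over the hyperbolic plane of $\omega_i$-compatible structures. Regard $\beta$ as a matrix in oriented bases that are orthonormal for $\omega_i(\cdot,j_i\cdot)$. Positivity of the node says that $\det\beta<1$, and $J$ is tame exactly when $|\beta|^2<4-2\det\beta$. The function $|\beta|^2$ of $(j_1,j_2)$ is geodesically convex with infimum $2|\det\beta|$. So the admissible $J$ form a nonempty convex set.
\end{proof}

A {\bf family} over an interval or a square is a smooth bundle with fiber $X$, equipped with a fiberwise almost complex structure. The homology groups of its fibers are canonically identified. It is tamed, or $a$-tame, if every fiber is. The taming forms in a tamed family are deformation equivalent to one another.

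\begin{defn}
An {\bf $a$-path} is an $a$-tame family over $[0,1]$ with holomorphic cycles $D_0,D_1$ of the same type in its end fibers. A {\bf filling} of it is a family over a square which restricts to the given one on the bottom side, together with a smooth family of holomorphic cycles from $D_0$ to $D_1$ over the other three sides. We call these three sides the {\bf arch}.
\end{defn}

By convexity, the taming forms in the class $a$ can be chosen smoothly over an $a$-tame family. By Moser's argument, every $a$-path is then isomorphic to a path of structures tamed by a single form in the class $a$.

\begin{lemma}\label{square}
Let $J_t$ be a path of $\omega$-tame structures, and let $D_i$ be $J_i$-holomorphic cycles of the same type, $i=0,1$. Then $D_0$ and $D_1$ are isotopic if and only if this $a$-path has an $a$-tame filling.
\end{lemma}

\begin{proof}
An isotopy gives a family over the arch by Lemma \ref{adapted}. It extends over the square because the space of $\omega$-tame structures is contractible.

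Conversely, choose taming forms in the class $a$ over the square, equal to $\omega$ on the bottom side. Moser's argument in the vertical direction identifies all fibers with $(X,\omega)$, extending the given identification on the bottom. The cycles over the arch become an isotopy.
\end{proof}

\subsection{Taming classes}

We need a criterion of Nakai-Moishezon type. Zhang \cite{Zh} proved one for at most nine blow-ups of $\CP^2$, and inflation along embedded curves is developed in \cite{Mc01,Bu,CPP}. We must allow singular curves and any number of blow-ups, so we argue with currents.

Fix $J$ and a Hermitian metric, and identify oriented planes with unit simple bivectors. A \emph{positive current} has the form $T(\alpha)=\int\alpha(L)\,d\nu(L)$, where $\nu$ is a finite positive measure on the bundle of complex lines $L\subset TX$. Let $\mu$ be the projection of $\nu$ to $X$. By Sullivan's duality \cite{Su}, $J$ is $a$-tame if and only if $a\cdot[T]>0$ for every nonzero closed positive current $T$.

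The next lemma is an almost complex version of classical facts about positive currents. Closedness of the restriction to a curve is due to Elkhadhra \cite{El}, and the angular identity used below also appears in \cite{OAI}. We include a proof for completeness.

\begin{lemma}\label{current}
Let $T$ be a closed positive current and $C$ a curve. Then $\mu$ has no atoms, and the restriction of $T$ to $C$ is $\lambda[C]$ for some $\lambda\ge0$. If $\mu(C)=0$, then $[T]\cdot[C]\ge0$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff function equal to $1$ near the origin of a chart. Testing $T$ on $d(\chi(x/\delta)x_i\,dx_j)$ and letting $\delta\to0$ shows that there are no atoms.

Choose a family of diffeomorphisms $\phi_x$, for $x$ near $0\in\mathbb R^N$, such that $\phi_0=\mathrm{id}$ and $x\mapsto\phi_x(y)$ is a submersion for every $y$. Average the currents $[\phi_x(C)]$ against a bump function of width $\delta$ and integral one, positive at $0$. This gives a smooth closed form $\eta_\delta$, dual to $[C]$ and supported within $O(\delta)$ of $C$. At a point $y$,
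\[
\eta_\delta(L)=\int P\wedge L\;d\sigma_y(P),
\]
where $\sigma_y$ is a positive measure on the tangent planes $P$ at $y$ of the surfaces $\phi_x(C)$. The area of $C$ in a ball of radius $r$ centered on $C$ is comparable to $r^2$. Hence $\sigma_y$ has mass $O(\delta^{-2})$, and mass at least $\kappa\delta^{-2}$ if $y$ is within $\kappa\delta$ of $C$, for some constant $\kappa>0$.

Each such $P$ is within $O(\delta)$ of a complex line, and all complex lines at $y$ have the same self-dual part $L^+$. Therefore
\begin{equation}\label{angle}
P\wedge L=\tfrac12|P-L|^2-|P^+-L^+|^2\ \ge\ \tfrac12|P-L|^2-O(\delta^2).
\end{equation}
So $\eta_\delta(L)\ge-M$, with $M$ independent of $\delta$. If $\mu(C)=0$, letting $\delta\to0$ in $[T]\cdot[C]=T(\eta_\delta)$ proves the last assertion.

Near a smooth point of $C$, take coordinates $(z,w)$ with $C=\{w=0\}$, and let $\theta(L)$ be the norm of $dw|_L$. Decreasing $\kappa$ if necessary, \eqref{angle} gives $\eta_\delta(L)\ge\kappa\delta^{-2}\theta(L)^2-O(1)$ on $\{|w|\le\kappa\delta\}$. Since $T(\eta_\delta)$ does not depend on $\delta$, we get, locally,
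\[
\int_{|w|\le\kappa\delta}\theta^2\,d\nu=O(\delta^2).
\]
Thus $\nu$-almost every line based on $C$ is tangent to $C$. Let $\chi_\delta=\chi(w/\delta)$ be supported in $\{|w|\le\kappa\delta\}$. For a $1$-form $\beta$ supported in the chart, the Cauchy-Schwarz inequality gives
\[
|T(\chi_\delta\,d\beta)|=|T(d\chi_\delta\wedge\beta)|\le O(1)\,\mu(\{0<|w|\le\kappa\delta\})^{1/2}\longrightarrow0 .
\]
So the restriction of $T$ to $C$ is closed in the chart, and is a constant multiple of $[C]$ there. The smooth locus of $C$ is connected and has finite complement, which finishes the proof.
\end{proof}

\begin{lemma}\label{NM}
Suppose $J$ is $a_0$-tame and $a=a_0+\sum t_i[C_i]$, where $t_i\ge0$ and the $C_i$ are finitely many distinct curves with $a\cdot C_i>0$. Then $J$ is $a$-tame.
\end{lemma}

\begin{proof}
By Lemma \ref{current}, a nonzero closed positive current can be written as $T=T'+\sum\lambda_i[C_i]$, where $\lambda_i\ge0$ and $T'$ is closed, positive and has no mass on any $C_i$. Then
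\[
a\cdot[T]=a_0\cdot[T']+\sum t_i\,C_i\cdot[T']+\sum\lambda_i\,a\cdot C_i>0.\qedhere
\]
\end{proof}

Let $X=\CP^2\#n\overline{\CP^2}$ with $n\ge2$. A \emph{standard basis} $H,E_1,\dots,E_n$ is obtained from the usual one, in which $c_1=3H-\sum E_i$, by permuting the $E_i$ and reflecting in $H-E_1-E_2-E_3$. These operations preserve $c_1$ and $\E$. A class $y=dH-\sum m_iE_i$ is \emph{reduced} if $m_1\ge\dots\ge m_n\ge0$ and $d\ge m_1+m_2+m_3$, where $m_3=0$ if $n=2$. A reduced class is a non-negative combination of
\begin{equation}\label{gens}
H,\qquad H-E_1,\qquad 2H-E_1-E_2,\qquad 3H-E_1-\dots-E_j\quad(3\le j\le n).
\end{equation}
Each of these is a sum of elements of $\E\cup\{c_1\}$.

Suppose $y$ is non-negative on $\E$, and is either integral or equal to $a$. Then $y\cdot H$ attains a minimum among standard bases. In a minimizing basis, suitably ordered, $y$ is reduced.

\begin{prop}\label{criterion}
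Let $J$ belong to a tamed family which contains an $\omega$-tame structure. Then $J$ is $a$-tame in each of the following cases.

(i) $X$ is rational, $b_2\ge3$, and $a$ is positive on every sphere of negative square.

(ii) $X$ is elliptic ruled, and $a$ is positive on every curve of negative square.
\end{prop}

\begin{proof}
By the light cone lemma, $a$ is positive on curves of non-negative square. By Lemma \ref{NM}, it is then enough to show that $a$ is interior to the cone spanned by the spheres in case (i), and by the curves in case (ii). Indeed, $a-\epsilon a_0$ then lies in that cone, for a taming class $a_0$ and small $\epsilon>0$. In case (ii) the claim follows from (F5) and Gromov compactness.

In case (i), every exceptional class is a sum of spheres by (F1). So we show that $a$ is interior to the cone spanned by $\E$ (compare \cite[Section 2]{LLW}). Any class $a'$ near $a$ is positive on $\E\cup\{c_1\}$. In particular the dual cone of $\E$ has interior points, so rational classes are dense in it. An integral class $y$ of the dual cone is reduced in some standard basis, so $a'\cdot y\ge0$ by \eqref{gens}. By duality, $a'$ lies in the closed cone spanned by $\E$. A convex set and its closure have the same interior, and the claim follows.
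\end{proof}

\subsection{Operations on families}

\medskip\noindent$\bullet$ {\bf Perturbation}\medskip

Perturb a tamed family generically over the interior of its base $Q$. A curve $C$ of genus $g$ over an interior point then satisfies $2(c_1\cdot C+g-1)\ge-\dim Q$. If instead a fiber contains a holomorphic cycle $D$, every curve $C\not\subset D$ has $c_1\cdot C=D\cdot C\ge0$. Adjunction now gives the following list.

\begin{lemma}\label{negative}
The curves of negative square are embedded in each of the following situations. They are

(i) exceptional spheres, in the interior of a generic family over an interval;

(ii) exceptional spheres, $(-2)$-spheres or $(-1)$-tori, in the interior of a generic family over a square;

(iii) exceptional spheres or $(-2)$-spheres, if they are not contained in a given holomorphic cycle in the same fiber.
\end{lemma}

The perturbation can be kept away from small neighborhoods of finitely many disjoint exceptional spheres, since these neighborhoods contain no other curves.

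\medskip\noindent$\bullet$ {\bf Blow-down and blow-up}\medskip

\begin{lemma}\label{blow}
Consider a tamed family over an interval or a square, possibly with holomorphic cycles over the ends or over the arch. Each of the following operations is possible after an arbitrarily $C^0$-small local homotopy of the structures which keeps the cycles holomorphic.

(i) If an exceptional class $e$ is represented by an embedded sphere in each fiber, these spheres can be blown down. Cycles descend to cycles. An $a$-tame family descends to an $\bar a$-tame family, where $\bar a=a+(a\cdot e)e$.

(ii) The family can be blown up along a section, and the result is tamed. If the section follows a node of the cycles, or stays in their smooth locus, then the cycles lift to cycles.

The choices made over the bottom side of a square extend over the square, and (ii) can be arranged to undo (i) over the bottom side.
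\end{lemma}

\begin{proof}
(i) The spheres vary smoothly by uniqueness and automatic transversality \cite{HLS}. Since $c_1\cdot e=1$, a cycle either contains the sphere or crosses it once, transversally, at a smooth point. Identify a neighborhood of the sphere with a neighborhood of the zero section of $\mathcal O(-1)$. We do this so that the differential is complex linear along the sphere, and so that the branches of the cycle crossing the sphere become fibers. To do this in a family, first identify the normal bundles with $\mathcal O(-1)$. This can be prescribed at both ends of an interval, or on the bottom side of a square. The remaining choices form contractible spaces.

Let $J_{\rm std}$ be the standard structure, and let $\chi$ be a cutoff function equal to $1$ near the sphere. Replace $J$ by
\[
A(-A^2)^{-1/2},\qquad A=(1-\chi)J+\chi J_{\rm std}.
\]
This converges to $J$ in $C^0$ as the support of $\chi$ shrinks. It preserves every subspace that is complex for both structures, so the sphere and the cycles remain holomorphic. Now take the complex blow-down $\pi:X\to\bar X$.

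Let $T\ne0$ be a closed positive current on $\bar X$. Near the center, $T=dd^cu$ with $u$ plurisubharmonic. Pulling back $u$ defines a closed positive current $\pi^*T$ in the class $\pi^*[T]$. Hence $\bar a\cdot[T]=a\cdot[\pi^*T]>0$, and the blow-down is $\bar a$-tame.

(ii) Choose complex frames along the section. Then choose charts with these derivatives in which the branches of the cycle are linear. Cut off to the standard structure as above, and blow up. Take the proper transform of the cycle at a smooth point, and the reduced total transform at a node. If $\bar\omega$ tames the structure below, then $\pi^*\bar\omega+\epsilon\eta$ tames the blow-up for small $\epsilon$. Here $\eta$ is a closed form, supported near the new sphere, which is the pull-back of the Fubini-Study form close to it. Where the structure came from (i), we use the charts provided by (i).
\end{proof}

These modifications preserve any given taming forms. Gromov compactness holds for $C^0$-convergent structures \cite{IS}. So they also preserve conditions such as the absence of a stable curve in a given class through given points.

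\section{Minimal models}\label{s3}

For rational surfaces we prove a slightly stronger statement, which is suited to induction.

\begin{prop}\label{rational}
In a rational surface, any two cycles of the same type are isotopic.
\end{prop}

\subsection{Minimal reductions}

\begin{defn}
A rational surface $(X,\omega)$ is {\bf basic} if $b_2\le2$ or if $a$ is a multiple of $c_1$.
\end{defn}

The following dichotomy is one step of the minimal model program with scaling. Compare the description of exceptional classes of least area in \cite{KK}.

\begin{lemma}\label{mmp}
Let $X$ be rational and not basic. Let $c$ be the least area of an exceptional class, and put $b=a-c\,c_1$. Then $b$ is non-negative on $\E$, and one of the following holds.

(A) $b^2>0$, $b\cdot a>0$, and the exceptional classes of area $c$ are pairwise orthogonal.

(B) In some standard basis, $b=s(H-E_1)$ with $s>0$. In particular $E_2,\dots,E_n$ have area $c$.
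\end{lemma}

\begin{proof}
The first assertion is clear. In a basis in which $a$ is reduced, $b$ is reduced as well, and $b\neq0$. If $c_1^2\le0$, then $b\cdot c_1\ge a\cdot c_1>0$. If $c_1^2>0$, then $c_1$ is positive on all the classes \eqref{gens}, and again $b\cdot c_1>0$.

It follows that $b$ is positive on each class in \eqref{gens}, except that $b\cdot(H-E_1)$ may vanish. Hence $b^2>0$, unless $b$ is a multiple of $H-E_1$. Also $a\cdot b>0$, since $a$ is positive on \eqref{gens}. When $b^2>0$, the exceptional classes of area $c$ lie in the negative definite space $b^\perp$. Distinct exceptional classes intersect non-negatively, so these are pairwise orthogonal.
\end{proof}

\begin{lemma}\label{reduction}
Let $(X,\omega)$ be rational and not basic. If Proposition \ref{rational} holds for all rational surfaces with smaller $b_2$, then it holds for $(X,\omega)$.
\end{lemma}

\begin{proof}
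Let $e_1,\dots,e_k$ be the exceptional classes of area $c$ in case (A), and the classes $E_2,\dots,E_n$ in case (B). Given cycles $D_0,D_1$ of the same type, join $\omega$-tame structures making them holomorphic by a path. By (F2) and Lemma \ref{blow}, we can blow down all the $e_j$ along the path. We obtain an $\bar a$-path in $\bar X$, with cycles $\bar D_0,\bar D_1$ and distinct marked points $p_j(t)$.

The type of $D_i$ assigns to each $p_j$ either a node or the smooth locus of a component. This is where the orientation is needed. By hypothesis and Lemma \ref{square}, the $\bar a$-path has an $\bar a$-tame filling.

\medskip\noindent{\bf Extending the marked points.}
We extend the $p_j$ to disjoint sections over the square, lying in their assigned positions over the arch.

In case (A), extend them over the arch first. This is possible because the smooth locus of each component is connected. Then use that the ordered configuration space $\Conf_k(\bar X)$ is simply connected.

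In case (B), $\bar X=\CP^2\#\overline{\CP^2}$ is ruled by the class $F=H-E_1$. We require in addition that the $p_j$ lie in distinct fibers. This holds on the bottom side, because $a=sF+c\,c_1$ is non-positive on the proper transform of a fiber through two or more of the points. Identify the bases of the rulings over the square with $S^2$.

Over the arch, call a fiber \emph{special} if it contains a node of the cycle. The cycle has degree two over $S^2$. So a special fiber either is a component or passes through a crossing of the two horizontal branches, and in both cases the cycle joins the two horizontal branches there. The dual graph is a circle, so there are at most two special fibers.

Call $p_j$ \emph{tied} if it is assigned to a node or to a vertical component, and \emph{free} otherwise. The tied points lie in distinct special fibers, and the free points lie in non-special fibers. Thus there are $r\le2$ tied points, and their images in $S^2$ are prescribed along the arch. Since $\Conf_r(S^2)$ is simply connected, we can choose the images of the free points along the arch so that the resulting loop in $\Conf_k(S^2)$, over the boundary of the square, is contractible.

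Perturb the paths of the free points off the special fibers and off the branch values of the horizontal components, and lift them to their assigned components. A lift can end at the wrong point only if its component is a double cover of $S^2$. That cover has a branch point. Inserting a detour which encircles the branch value corrects the lift, and does not change the class of the loop in $\Conf_k(S^2)$. Finally, the fibers are simply connected, so a null-homotopy of the loop lifts to the required sections.

\medskip\noindent{\bf Blowing up the filling.}
Blow up along the $p_j$, and perturb generically over the interior, away from the new spheres. We get a tamed filling of our path in $X$. Its blow-down is still $\bar a$-tame, and in case (B) the points are still in distinct fibers.

We claim that the filling is $a$-tame. Exceptional classes and components of $D_0$ have positive area. By Proposition \ref{criterion} and Lemma \ref{negative}, we only need $a\cdot\alpha>0$ for every $(-2)$-sphere $\alpha$. As $c_1\cdot\alpha=0$, we have $a\cdot\alpha=b\cdot\alpha$.

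In case (B), $b\cdot\alpha=sF\cdot\alpha\ge0$. Equality would put $\alpha$ in a fiber. But fiber components have square at least $-1$, since the points are in distinct fibers.

In case (A), put $m_j=\alpha\cdot e_j\ge0$. The image of $\alpha$ in $\bar X$ has class $\bar\alpha=\alpha+\sum m_je_j$. It satisfies
\[
\bar a\cdot\bar\alpha>0,\qquad b\cdot\bar\alpha=b\cdot\alpha,\qquad \bar\alpha^2=-2+\textstyle\sum m_j^2 .
\]
\begin{itemize}
\item If all $m_j$ vanish, then $a\cdot\alpha=\bar a\cdot\bar\alpha>0$.
\item If $\sum m_j^2=1$, then $\bar\alpha=\alpha+e_j$ is exceptional, as one sees by smoothing the union of the two spheres. It is orthogonal to every $e_i$, so its area exceeds $c$. Hence $b\cdot\bar\alpha>0$.
\item If $\sum m_j^2\ge2$, then $\bar\alpha^2\ge0$, and $b\cdot\bar\alpha>0$ by the light cone lemma.
\end{itemize}
This proves the claim, and Lemma \ref{square} gives the isotopy.
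\end{proof}

\subsection{Isotopy in basic rational surfaces}

\begin{lemma}\label{basic}
Proposition \ref{rational} holds for basic surfaces.
\end{lemma}

\begin{proof}
By (F4), $\omega$ is K\"ahler for a del Pezzo complex structure $J_*$, which we may take to be general. Put $d=c_1^2$. We treat singular cycles without regard to orientation first, then orientations, and then tori.

Suppose that $D$ is a singular cycle with $c_1\cdot C_i\ge1$ for all $i$. Make it holomorphic, and choose $c_1\cdot C_i-1$ smooth points on each $C_i$. Move the structure and the points along a generic path. The components persist by automatic transversality \cite{HLS}. Bubbling, multiple covers, cusps, tangencies and triple points all occur in codimension at least two (see \cite{We}). So $D$ follows the path by an isotopy. We refer to this as the continuity method.

\medskip\noindent$\bullet$ {\bf At least two components}\medskip

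Suppose that all $c_1\cdot C_i\ge1$. There is at most one curve in the class $[C_i]$ through $c_1\cdot C_i-1=C_i^2+1$ given points. So the continuity method takes any two cycles of the given type to the same cycle.

Otherwise $\omega$ is not monotone, so $b_2=2$. In this case the isotopy is provided by \cite[Proposition 3.6]{LM}.

\medskip\noindent$\bullet$ {\bf Nodal spheres}\medskip

Let the path end at $J_*$ and $d-1$ general points. The anticanonical curves through these points form a pencil whose singular members are irreducible with one node. So nothing degenerates at the end of the path, and $D$ is isotopic to a nodal member of $|-K_X|$.

For $d\ge2$, the nodal members form an irreducible variety. It is open in the dual variety of the anticanonical image of $X$, or of the branch quartic if $d=2$. Hence they are all isotopic.

For $d=1$, the surface has an equation $w^2=z^3+f_4z+f_6$, with $f_i$ a binary form of degree $i$. The nodal members correspond to the twelve roots of $4f_4^3+27f_6^2$. Isotopy is an equivalence relation on these roots. By Moser's argument it is preserved by the monodromy as $(f_4,f_6)$ varies.

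This monodromy is doubly transitive. Indeed, evaluation of $(f_4,f_6)$ at two distinct points is onto $\C^4$, so the variety of pairs $(f_4,f_6)$ with two marked roots is irreducible. Thus it suffices to find two distinct isotopic members. Take $f_6$ square-free and $f_4=ug$, where $g$ has no root in common with $f_6$. The surfaces are smooth for all $u$ in a small disc, and its boundary circle permutes the roots nontrivially. A symplectic trivialization over the disc turns this permutation into isotopies.

\medskip\noindent$\bullet$ {\bf Orientations}\medskip

It now suffices to exhibit, for each type with $m\le2$, one cycle which is isotopic to itself with the opposite orientation. By (F4) we may use any K\"ahler model of $(X,\omega)$.

For $m=1$, take a del Pezzo surface with a cuspidal anticanonical curve. These are obtained by blowing up general points on a cuspidal plane cubic, or from a cuspidal $(2,2)$-curve on the quadric. Replace the cusp $(z^2,z^3)$ by $(z^2,z^3-u\chi(z)z)$, where $\chi$ is a cutoff function. For small $u\ne0$ this is a symplectic nodal sphere, with branches at $z=\pm\sqrt u$. They are exchanged when $u$ circles the origin.

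For $m=2$, suppose first that one component, say $C_1$, has non-negative square. Use $J_*$ if $C_2^2\ge-1$, and otherwise use the Hirzebruch surface with negative section $C_2$. In either case $[C_2]$ contains a smooth curve, which we fix. The system $|C_1|$ is base point free with smooth connected general member. The pairs $(C,p)$ with $C\in|C_1|$ and $p\in C\cap C_2$ form a bundle of projective spaces over $C_2$, hence an irreducible variety. A general path in it exchanges the two nodes.

If both components have negative square, then both are exceptional and $d=2$. Take a double plane branched along a quartic with a hyperflex. The preimage of the hyperflex line consists of two exceptional curves with a simple tangency. Monodromy acts transitively on exceptional classes, so we may assume that they have the required classes. In local coordinates they are $w=0$ and $w=z^2$. Replace the second by $w=z^2-u\chi(z)$, and let $u$ circle the origin.

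\medskip\noindent$\bullet$ {\bf Tori}\medskip

Let $S$ be a nodal anticanonical sphere, and let $D$ be its smoothing. The smoothing is defined in a chart in which the branches are the coordinate axes and $\omega$ tames the standard structure. Such charts form a connected space, by the proof of Lemma \ref{adapted}. So isotopic nodal spheres have isotopic smoothings.

By \cite[Theorem 1.4]{LM}, every symplectic torus in the class $c_1$ is isotopic to $\phi(D)$ for some symplectomorphism $\phi$. Now $\phi(D)$ is a smoothing of $\phi(S)$, and we have shown that $\phi(S)$ is isotopic to $S$. Hence $\phi(D)$ is isotopic to $D$.
\end{proof}

\subsection{Elliptic ruled surfaces}

Let $X$ be a $k$-fold blow-up of an $S^2$-bundle over the torus $\Sigma$, with fiber class $F$. Every sphere is orthogonal to $F$, so every cycle is a torus. The exceptional classes are $E_j$ and $F-E_j$, for $1\le j\le k$. We name them so that
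\[
\tfrac12\,a\cdot F\ge a\cdot E_1\ge\dots\ge a\cdot E_k .
\]

\subsubsection{The invariant}

Let $Y\to\Sigma$ be an oriented $S^2$-bundle. A {\bf bisection} is a connected embedded surface $\Delta\subset Y$ on which the projection is an unbranched double covering. Its normal bundle is the vertical tangent bundle, which forces $[\Delta]=c_1(Y)$.

\begin{defn}
For $p\in Y^k$, let $\B(Y,p)$ be the set of path components of the space of triples $(\Delta,q,\gamma)$. Here $\Delta$ is a bisection, $q\in\Delta^k$, and $\gamma$ is a path in $Y^k$ from $q$ to $p$.
\end{defn}

These sets form a local system over any family of pairs $(Y,p)$.

\begin{lemma}\label{count}
The set $\B(Y,p)$ has $3\cdot2^k$ elements, unless $k=0$ and $Y$ is trivial. In that case it has six.
\end{lemma}

\begin{proof}
Write $Y$ as the sphere bundle of an oriented rank three bundle $V$. Pairs of distinct points in $S^2$ retract equivariantly onto antipodal pairs. So the space of bisections is homotopy equivalent to the space of line subbundles $\ell\subset V$ with $w=w_1(\ell)\neq0$. Fix one of the three values of $w$, and a point $x_0\in\Sigma$.

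We claim that the space of such $\ell$, together with an orientation of $\ell(x_0)$, has two components. As $S^2$ is simply connected, we may fix the oriented line at $x_0$. Over the $1$-skeleton of $\Sigma$, the class $w$ determines $\ell$ up to homotopy. The obstruction in $\pi_1(\mathbb RP^2)$ to extending $\ell$ over the $2$-cell is the product of a commutator and a loop that lifts to $S^2$, so it vanishes. Up to homotopy, the extensions form a torsor over the twisted cohomology group $H^2(\Sigma;\Z_w)=\Z/2$. This proves the claim.

Call a loop of bisections a \emph{swap} if it exchanges the two points over $x_0$. By the claim, the bisections with the given $w$ form either two components, each containing a swap, or one component containing none.

The elements of $\B(Y,p)$ over the component of $\Delta$ are the cosets in $\pi_1(Y)^k$ of the subgroup realized by loops of pairs $(\Delta,q)$. Moving $q$ on a fixed $\Delta$ realizes $\pi_1(\Delta)^k$, and the quotient is $(\Z/2)^k$. Moving $\Delta$ adds the diagonal element if there is a swap, and nothing otherwise. So for $k\ge1$ each $w$ contributes $2\cdot2^{k-1}$ or $1\cdot2^k$ elements.

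Let $k=0$. If $V$ is trivial, take $\ell$ inside a constant plane. Rotating the plane through the angle $\pi$ is a swap, so each $w$ contributes two elements. If $V$ is nontrivial, a swap would give a line subbundle $\ell$ of the pull-back $V'$ of $V$ to $\Sigma\times S^1$, with $w_1(\ell)=w+\theta$ and $\theta$ the generator from $S^1$. Squares of degree one classes vanish on $T^3$, so $w_2(\ell^\perp)=w_2(V')$. Then $w_3(V')=(w+\theta)\,w_2(V')\ne0$, which is impossible for a pull-back from $\Sigma$. So each $w$ contributes one element.
\end{proof}

In an $a$-tame family we can blow down $E_k,E_{k-1},\dots,E_1$ in this order, by (F2) and Lemma \ref{blow}. By (F3) the result is a family of $S^2$-bundles $Y_u$ with points $p(u)\in Y_u^k$. A holomorphic cycle $D$ descends to a torus $\bar D$ through all the points. By positivity of intersections and the Riemann-Hurwitz formula, $\bar D$ is a bisection (compare \cite{Us}). So $D$ defines an element of $\B(Y_u,p(u))$.

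Fix a generic $\omega$-tame structure, modify it along the $E_j$ as in Lemma \ref{blow}, and call the result $J_*$. Let $(Y,p)$ be its blow-down. Given a cycle $D$, join $J_*$ through $\omega$-tame structures to one making $D$ holomorphic. Transport along this path defines
\[
\iota(D)\in\B(Y,p).
\]
Two sets of choices, or two isotopic cycles, are related by an $\omega$-tame family over a square, with cycles over the arch. This family can be blown down, extending the given choices. Hence $\iota(D)$ is well defined and is an isotopy invariant.

\begin{prop}\label{elliptic}
The map $\iota$ is a bijection from the set of isotopy classes of cycles in $(X,\omega)$ to $\B(Y,p)$.
\end{prop}

\subsubsection{Sections of non-positive area}

Call a tamed structure {\bf simple} if all $2k$ exceptional classes are represented by embedded spheres. Every sphere then has class $F$, $E_j$ or $F-E_j$. Conversely, a tamed structure with no sphere of non-positive Chern number is simple. So simplicity holds along generic paths, and for generic structures making a given cycle holomorphic. It is $C^0$-open by Gromov compactness. The blow-up of a ruled $Y$ at points in distinct fibers is simple.

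A structure on $Y$ is {\bf fibered} if it preserves the vertical tangent bundle and induces the given orientations on that bundle and on the quotient. Fibered structures form a contractible space. So do those for which a given surface transverse to the fibers is holomorphic. Every fibered structure is tamed: by Thurston's argument, one adds a large multiple of an area form on $\Sigma$ to a closed form that is positive on the fibers.

For a simple structure, a {\bf section} is a curve $B$ with $B\cdot F=1$. It is an embedded torus by adjunction. We call it {\bf bad} if $a\cdot B\le0$. A bad section has negative square by the light cone lemma.

\begin{lemma}\label{sections}
Let $J$ be simple.

(i) Every embedded $(-1)$-torus $C$ which is not a section has $a\cdot C>0$.

(ii) There is at most one bad section.

(iii) If structures $J_\nu\to J$ have bad sections $B_\nu$, then $J$ has a bad section $B$. If $B^2=-1$, then $[B_\nu]=[B]$ for large $\nu$ and $B_\nu\to B$ smoothly.
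\end{lemma}

\begin{proof}
(i) Put $m=C\cdot F\ge2$ and $n_j=C\cdot E_j\in[0,m]$. The equations $c_1\cdot C=C^2=-1$ give
\[
2[C]=m\,c_1-F+\sum_j\big(n_j(F-E_j)+(m-n_j)E_j\big),\qquad \sum_j n_j(m-n_j)=m-1 .
\]
By the second equation, some $n_j$ lies in $[1,m-1]$. The corresponding term of the first sum has area at least $a\cdot F$. Hence $2a\cdot C\ge m\,a\cdot c_1>0$.

(ii) Let $B$ be a section, and let $e_j\in\{E_j,F-E_j\}$ be the class with $e_j\cdot B=0$. Then $c_1=2B-(B^2)F-\sum e_j$. Any other section has class $B'=B+lF-\sum_{j\in S}e_j$ for some $l$ and some subset $S$. So
\[
B+B'=c_1+(B\cdot B')F+\sum_{j\notin S}e_j ,
\]
which has positive area.

(iii) The inequality $a\cdot B_\nu\le0$ bounds the coefficient of $F$ in $[B_\nu]$ from above, so Gromov compactness applies. Any limit consists of a section $B$ and some spheres. These spheres have positive area, so $B$ is bad, and it is unique by (ii). Since $B_\nu\cdot e_j\in\{0,1\}$, we can write $[B_\nu]=B+lF+\sum_{j\in S}(F-e_j)$ with $l\ge0$. If $B^2=-1$, then $B_\nu^2=-1+2l+|S|$. This must be negative, so $l=0$ and $S$ is empty.
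\end{proof}

\begin{lemma}\label{removal}
If an $a$-path has a filling by simple structures, then it has an $a$-tame filling.
\end{lemma}

\begin{proof}
Perturb the filling generically over the interior. There are no bad sections over the bottom side, which is $a$-tame. There are none over the arch, by Lemma \ref{negative}(iii). By Lemmas \ref{negative}(ii) and \ref{sections}(iii), bad sections occur at finitely many interior points and have square $-1$. We remove these points one at a time.

Let $J$ be the structure at such a point, with bad section $B$. The normal operator of a $(-1)$-torus has index $-2$, and it is injective because the normal bundle has negative degree. So the structures having a section in the class $[B]$ form a submanifold $\mathcal Z$ of codimension two. The filling is transverse to $\mathcal Z$ at $J$.

\medskip\noindent{\bf A model disc.}
Let $L$ be a line bundle of degree one on an elliptic curve. For $z\in H^1(L^{-1})\cong\C$, let
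\[
0\to\mathcal O\to V_z\to L\to0
\]
be the extension with class $z$. Let $X_z$ be the blow-up of the bundle of lines $\mathbb P(V_z)$ at $k$ fixed distinct points of the section $\mathbb P(\mathcal O)$. The surface $X_0$ contains the section $\mathbb P(L)$, with normal bundle $L^{-1}$. The obstruction to deforming this section is $z$ itself, so the family is transverse at $z=0$ to the locus where the section persists. Rescaling $\mathcal O$ identifies $X_z$ with $X_1$ for $z\ne0$. Thus the family is constant over $\C\setminus\{0\}$.

\medskip\noindent{\bf A path to the model.}
Blow down, by Lemma \ref{blow}, the $k$ exceptional spheres of $J$ that miss $B$. We get a fibered structure on an $S^2$-bundle, with the section $B$ and with $k$ points off $B$ in distinct fibers. The complement of $B$ is a plane bundle, so it has a smooth section through these points. The bundle with these two sections is smoothly isomorphic to $\mathbb P(V_0)$ with the sections $\mathbb P(L)$ and $\mathbb P(\mathcal O)$. Join our structure to the integrable one through fibered structures for which $B$ is holomorphic, and blow up the points again. This gives a path of simple structures in $\mathcal Z$ from $J$ to $X_0$.

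\medskip\noindent{\bf Replacing the disc.}
Choose small discs transverse to $\mathcal Z$ along this path. At one end take a disc in the filling, and at the other end take the model disc. By Lemma \ref{sections}(ii) and (iii), their boundary circles sweep out an annulus of simple structures without bad sections. Over the last circle the family is constant. So we can cut the first disc out of the square, and glue in the annulus followed by a constant family over a disc. This is allowed because a filling is not required to be trivialized.

\medskip
We now have a filling by simple structures with no bad sections. Both conditions are open, so they survive another generic perturbation over the interior. By Lemmas \ref{negative} and \ref{sections}(i), the class $a$ is then positive on every curve of negative square. Proposition \ref{criterion} shows that the filling is $a$-tame.
\end{proof}

\begin{proof}[Proof of Proposition \ref{elliptic}]
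{\bf Surjectivity.}
Represent an element of $\B(Y,p)$ by $(\Delta,q,\gamma)$. By general position, we may assume that the $k$ points stay in distinct fibers along $\gamma$. Join the blow-down of $J_*$, through fibered structures, to one for which $\Delta$ is holomorphic. Blow up along $\gamma$, and perturb generically over the interior, away from the new spheres.

The last fiber contains a cycle, the proper transform of $\Delta$, and its class $c_1$ has positive area. All other curves of negative square, away from the initial fiber, are exceptional spheres by Lemma \ref{negative} and simplicity. So the family is $a$-tame by Proposition \ref{criterion}. Moser's argument gives an $\omega$-symplectic cycle with the prescribed invariant.

\medskip\noindent{\bf Injectivity.}
Suppose $\iota(D_0)=\iota(D_1)$. Choose a path of simple $\omega$-tame structures whose ends make $D_0$ and $D_1$ holomorphic. Blow it down and trivialize the rulings. We obtain a path of fibered structures on $Y$, and a path $p(t)$ of configurations lying in distinct fibers.

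By assumption there is a path $(\Delta_u,q_u)$ from $(\bar D_0,p(0))$ to $(\bar D_1,p(1))$ such that the path $q$ is homotopic to the path $p$ in $Y^k$. We may assume that the points of $q_u$ lie in distinct fibers. The projections of the two paths form a loop in $\Conf_k(\Sigma)$ which is contractible in $\Sigma^k$. So this loop lifts to a closed loop in the covering space $\bar D_0^{\,k}$ of $\Sigma^k$. Use the lift to correct the path $q$ at its start. The loop in $\Conf_k(\Sigma)$ then becomes contractible.

As the fibers are simply connected, the points now extend over a square, staying in distinct fibers, with $q$ over the arch. Extend the fibered structures over the square so that $\Delta_u$ is holomorphic over the arch. Blowing up gives a filling by simple structures. By Lemmas \ref{removal} and \ref{square}, $D_0$ and $D_1$ are isotopic.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

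\begin{proof}[Proof of Theorem \ref{main}]
The existence of $D$ gives $a\cdot c_1>0$, so the preceding results apply.

Proposition \ref{rational} follows from Lemmas \ref{reduction} and \ref{basic} by induction on $b_2$. Intersection numbers determine the dual graph of a divisor. So two homologous log Calabi-Yau divisors can be renumbered and oriented, in the same way, as cycles of the same type. This proves (i).

If $X$ is elliptic ruled, the divisors homologous to $D$ are exactly the cycles in $(X,\omega)$. So (ii) follows from Proposition \ref{elliptic} and Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) An isotopy between $\omega$-orthogonal divisors in a rational surface can be replaced by one induced by a Hamiltonian isotopy. See \cite[Proposition 0.3]{ST} for smooth divisors and \cite[Section 2.1]{LMN} in general. For the second statement, apply this to $D$ and its image.

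(ii) By \cite[Theorem 1.4]{LM}, $(D^1,\omega^1)$ deforms to a pair $(D',\omega')$ which is symplectomorphic to $(D^2,\omega^2)$ by a homologically trivial map. Then $\omega'$ and $\omega^2$ are cohomologous and are joined by a path of symplectic forms. By (F4) they are isotopic. Moser's argument carries $D'$ to an $\omega^2$-symplectic divisor homologous to $D^2$, and Theorem \ref{main}(i) applies.
\end{proof}

Theorem \ref{main} describes the path components of the space of log Calabi-Yau divisors. We make no claim about its higher homotopy groups. Squares suffice here because generic two-parameter families contain only the curves listed in Lemma \ref{negative}, and families with more parameters contain others.

\end{document}
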